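\documentclass[12pt]{amsart}
\usepackage[centering,scale=0.75]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Toric cohomology as a permutation representation]{Cohomology of smooth projective toric varieties as a permutation representation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act by lattice automorphisms on the fan of a smooth projective toric variety $X$. Gui, Qin, Shen and Xiong showed that $H^*(X)$, with its grading ignored, is a permutation representation of $G$. This settles a question of Stanley for such varieties. We give a short algebraic proof of their theorem. It rests on one generic equivariant perturbation of the linear relations in the Stanley--Reisner presentation, and it needs neither \'etale localization nor singularity theory.
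\end{abstract}

\maketitle

\section{Introduction}

A toric variety $X_\Sigma$ is built from a fan $\Sigma$ in a lattice $N$, and much of its topology can be read from the fan~\cite{CLS}. In particular, when $\Sigma$ is complete and simplicial, $H^*(X_\Sigma;\CC)$ is the quotient of the Stanley--Reisner ring of $\Sigma$ by explicit linear forms~\cite{Danilov}.

Every finite group $G$ of lattice symmetries of $\Sigma$ acts on this cohomology. The best-known examples come from the fans of Weyl chambers; see Procesi~\cite{Procesi}, Dolgachev--Lunts~\cite{DL}, Stembridge~\cite{Stembridge} and Lehrer~\cite{Lehrer}. The action is called \emph{proper} if the stabilizer of each cone acts trivially on that cone. The graded character was computed by Stembridge~\cite{Stembridge} for proper actions and by Gui~\cite{Gui} in general. These formulas leave open the following question, which appears as~\cite[Question~11.1]{Stembridge}.

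\begin{question}[Stanley]\label{q:stanley}
Suppose that $G$ acts properly on a complete simplicial rational fan $\Sigma$. Must $H^*(X_\Sigma;\CC)$ have a basis, not necessarily homogeneous, that is permuted by $G$?
\end{question}

Stembridge verified this for Weyl fans, and Browder for cyclic groups; see the introduction of~\cite{GQSX}. Gui, Qin, Shen and Xiong then proved the following theorem, in which the action need not be proper.

\begin{theorem}[{\cite[Theorem~1.2]{GQSX}}]\label{thm:main}
Let $G$ be a finite group acting on a lattice $N$, and let $\Sigma$ be a $G$-stable smooth polytopal fan in $N$. Then, as an ungraded representation of $G$,
\[
H^*(X_\Sigma;\CC)\cong\Map(S,\CC)
\]
for some finite $G$-set $S$.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}.

The argument of~\cite{GQSX}, which is the only earlier one known to us, deforms twice. First, the Stanley--Reisner ring is deformed to a Laurent polynomial ring, in which the linear relations become the logarithmic derivatives of a Landau--Ginzburg potential. A finite flat branch of the critical scheme is extracted by passing to the flat locus and then to an \'etale neighbourhood. The fibers of this branch need not be reduced. Each of their local rings is therefore deformed a second time, analytically, by the theorems of Roberts~\cite{Roberts} and Montaldi~\cite{Montaldi} on invariant Morse approximations, and the results are induced from the stabilizers to $G$.

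We keep the deformation of the Stanley--Reisner ring, but we perturb the linear relations at the same time. The proof then has two elementary steps.
\begin{itemize}
\item A generic equivariant system of $\operatorname{rank}N$ Laurent polynomials of large degree has only simple zeros. This is a dimension count (Theorem~\ref{thm:generic}). We add such a system to the linear relations, multiplied by a high power of the deformation parameter $t$, so that nothing changes at $t=0$.
\item Over formal power series in $t$, the quotient by the perturbed relations is $H^*(X_\Sigma;\CC)[[t]]$ as a representation. This follows by summing a geometric series (Lemma~\ref{lem:split}).
\end{itemize}
After extending scalars, the cohomology is thus isomorphic as a representation to a quotient algebra of the functions on a finite $G$-set, and the theorem follows. The perturbation may create many extra zeros, but we never have to locate them. Beyond basic algebra and dimension theory, the only result we quote is the classical description of the cohomology (Theorem~\ref{thm:SR}), which is also an input to~\cite{GQSX}.

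The idea of approaching Stanley's question through the deformed group ring is due to~\cite{GQSX}; the ring itself goes back to~\cite{Batyrev,BCS}. Both of our steps also have antecedents. Perturbing to obtain semisimplicity is familiar from big quantum cohomology, where there is no group to respect~\cite{Iritani,FOOO}. Theorem~\ref{thm:generic} is an elementary algebraic relative of the density of invariant Morse functions~\cite{Wasserman,Roberts}. Completed Jacobian rings are used in~\cite{FOOO,GW}, and Smith~\cite[Theorem~1]{Smith} proved that they remain free over the Novikov ring when the relations are perturbed. Lemma~\ref{lem:split} is an equivariant one-parameter form of that statement. We prove both steps in full.

Section~\ref{sec:2} recalls the presentation of the cohomology and carries out the dimension count. Section~\ref{sec:3} proves Theorem~\ref{thm:main}, and ends with remarks on the set $S$ and on mirror symmetry.

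\section{Preliminaries}\label{sec:2}

Throughout, $G$, $N$ and $\Sigma$ are as in Theorem~\ref{thm:main}. The case $N=0$ is trivial, so we fix a basis $n_1,\dots,n_d$ of $N$ with $d\geq1$.

Let $R$ be a commutative ring on which $G$ acts. We write an element of $R\otimes_\ZZ N$ as $F=\sum_j F_j\otimes n_j$, and we denote by $\langle F\rangle$ the ideal generated by $F_1,\dots,F_d$. If $F$ is invariant under the diagonal action of $G$, then $(g\otimes1)F=(1\otimes g^{-1})F$, so $\langle F\rangle$ is $G$-stable.

\subsection{Fans and toric varieties}
For a ray $\rho$ of $\Sigma$, let $v_\rho\in N$ be its primitive generator and $D_\rho\subset X_\Sigma$ its divisor. The Stanley--Reisner ring $\CC[\Sigma]$ has one generator $y_\rho$ of degree one for each ray. The monomials $\prod y_\rho^{a_\rho}$ supported on the rays of a single cone form a basis, and all other monomials vanish. Because $\Sigma$ is smooth and complete, sending such a monomial to $u=\sum a_\rho v_\rho$ is a bijection from this basis to $N$. Write $x^u$ for the monomial corresponding to $u$. Then
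\[
x^ux^v=\begin{cases}x^{u+v}&\text{if some cone of $\Sigma$ contains both $u$ and $v$,}\\ 0&\text{otherwise,}\end{cases}
\]
and $G$ acts by the graded automorphisms $gx^u=x^{gu}$. Put
\[
\theta=\sum_\rho x^{v_\rho}\otimes v_\rho\in(\CC[\Sigma]\otimes N)^G.
\]

\begin{theorem}[{see \cite{Danilov} and \cite[Section~12.4]{CLS}}]\label{thm:SR}
\leavevmode
\begin{enumerate}
\item The assignment $x^{v_\rho}\mapsto[D_\rho]$ induces a ring isomorphism $\CC[\Sigma]/\langle\theta\rangle\cong H^*(X_\Sigma;\CC)$.
\item If $b_1,\dots,b_r\in\CC[\Sigma]$ are homogeneous and map to a basis of this quotient, then the products $b_i\theta_1^{\alpha_1}\cdots\theta_d^{\alpha_d}$, for $1\le i\le r$ and $\alpha\in\ZZ_{\geq0}^d$, form a $\CC$-basis of $\CC[\Sigma]$.
\end{enumerate}
\end{theorem}

Part (1) is the Danilov--Jurkiewicz theorem. Part (2) is the Cohen--Macaulay property of $\CC[\Sigma]$, or equivalently the freeness of the torus-equivariant cohomology of $X_\Sigma$ over that of a point. The isomorphism in (1) is $G$-equivariant, since $gD_\rho=D_{g\rho}$.

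As in~\cite{GQSX}, projectivity provides an invariant strictly convex function.

\begin{lemma}\label{lem:phi}
There is a $G$-invariant function $\phi\colon N\to\ZZ$ such that $\phi(u)+\phi(v)-\phi(u+v)$ is zero if some cone of $\Sigma$ contains both $u$ and $v$, and is positive otherwise.
\end{lemma}

\begin{proof}
Let $P$ be a lattice polytope with outer normal fan $\Sigma$, and let $h(u)=\max_{m\in P}\langle m,u\rangle$. Then $h(u)+h(v)\geq h(u+v)$. Equality holds exactly when $u$ and $v$ attain their maxima at a common vertex of $P$, that is, when they lie in a common cone. Since $G$ preserves $\Sigma$, each function $u\mapsto h(gu)$ has the same property. Take $\phi(u)=\sum_{g\in G}h(gu)$.
\end{proof}

\subsection{Permutation representations}
Let $k$ be an algebraically closed field containing $\CC$, with trivial $G$-action. We shall recognize permutation representations as follows.

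\begin{lemma}\label{lem:quotient}
Let $B$ be a complex representation of $G$ and $Z$ a finite $G$-set. Suppose that $B\otimes_\CC k$ is isomorphic, as a representation, to the quotient of the algebra $\Map(Z,k)$ by a $G$-stable ideal. Then $B\cong\Map(S,\CC)$ for a $G$-stable subset $S\subseteq Z$.
\end{lemma}

\begin{proof}
The ideal consists of the functions vanishing on some $G$-stable subset $S$, so $B\otimes_\CC k\cong\Map(S,k)$. Hence $B$ and $\Map(S,\CC)$ have the same character.
\end{proof}

Our set $Z$ will lie in the torus $T^\vee=\Hom(N,k^\times)$, on which $G$ acts by $(gp)(u)=p(g^{-1}u)$. The coordinate ring of $T^\vee$ is the group algebra $k[N]$, with basis the functions $e^u\colon p\mapsto p(u)$. It is the Laurent polynomial ring in the variables $z_i=e^{n_i}$, and $ge^u=e^{gu}$.

Put $V=k\otimes_\ZZ N$. An element of $k[N]\otimes_\ZZ N=k[N]\otimes_kV$ is a finite sum $F=\sum_ue^u\otimes w_u$ with $w_u\in V$, and we regard it as a map $T^\vee\to V$. Fix a finite $G$-stable set $\Gamma\subset N$ that contains every $v_\rho$ and every $\sum a_in_i$ with $a_i\in\ZZ_{\geq0}$ and $\sum a_i<2|G|$. Let
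\[
E_k=\Bigl\{\sum_{u\in\Gamma}e^u\otimes w_u : w_u\in V\Bigr\}^G.
\]
This is a finite-dimensional vector space. Taking invariants commutes with field extension, so $E_k=k\otimes_\CC E_\CC$.

\begin{theorem}[Generic zeros are simple]\label{thm:generic}
There is a nonzero polynomial function $\Delta$ on $E_k$ with the following property. If $\Delta(F)\neq0$, then the zero set $Z\subset T^\vee$ of $F$ is a finite $G$-set, and evaluation is a $G$-equivariant isomorphism of algebras
\[
k[N]/\langle F\rangle\cong\Map(Z,k).
\]
\end{theorem}

\begin{proof}
For any $F=\sum_u e^u\otimes w_u$ and $p\in T^\vee$, define the first jet
\[
j_p(F)=\Bigl(\sum_up(u)\,w_u,\ \sum_up(u)\,u\otimes w_u\Bigr)\in V\oplus(V\otimes V).
\]
The first entry is $F(p)$. The second, written in the basis $n_i\otimes n_j$, is the matrix $(z_i\,\partial F_j/\partial z_i)(p)$. Call $p$ a \emph{degenerate zero} of $F$ if $F(p)=0$ and this matrix is singular. The definition gives
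\begin{equation}\label{eq:jet}
j_p(gF)=g\,j_{g^{-1}p}(F).
\end{equation}
So if $p$ has stabilizer $H$, then $j_p$ restricts to a linear map
\begin{equation}\label{eq:onto}
j_p\colon E_k\longrightarrow V^H\oplus(V\otimes V)^H.
\end{equation}

We claim that \eqref{eq:onto} is surjective. Let $\xi$ be in the target. For each $q\in Gp\setminus\{p\}$, choose an affine-linear function $\ell_q$ of $z_1,\dots,z_d$ with $\ell_q(q)=0$ and $\ell_q(p)=1$, and put $Q=\prod_q\ell_q^2$. The value and first derivatives at $p$ of an affine-linear map $L\colon k^d\to V$ can be prescribed freely. Since $Q(p)=1$, we can therefore choose $L$ with $j_p(QL)=\xi$. Also $j_q(QL)=0$ at all other points $q$ of the orbit, and $\deg(QL)<2|G|$. Hence $F=|H|^{-1}\sum_{g\in G}g(QL)$ lies in $E_k$, and \eqref{eq:jet} gives $j_p(F)=|H|^{-1}\sum_{g\in H}g\xi=\xi$. This proves the claim.

The invariant tensor $\sum_{g\in G}\sum_i gn_i\otimes gn_i$ has a positive definite integer matrix, so the determinant does not vanish identically on $(V\otimes V)^H$. By the claim, those $F\in E_k$ that have a degenerate zero at $p$ thus form a closed subset of codimension at least $\dim V^H+1$.

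Now let $T_H$ be the set of points with stabilizer exactly $H$. It is open in $(T^\vee)^H=\Hom(N_H,k^\times)$, where $N_H$ is the group of coinvariants. So $\dim T_H\leq\operatorname{rank}N_H=\dim V^H$. Projecting to $T_H$, we see that the algebraic set
\[
\{(p,F)\in T_H\times E_k:\ p\text{ is a degenerate zero of }F\}
\]
has dimension at most
\[
\dim V^H+(\dim E_k-\dim V^H-1)<\dim E_k.
\]
Some nonzero polynomial therefore vanishes on its image in $E_k$. Let $\Delta$ be the product of these polynomials over the subgroups $H$ of $G$.

If $\Delta(F)\neq0$, then $F$ has no degenerate zero. So at each zero, $F_1,\dots,F_d$ generate the maximal ideal of the local ring of $T^\vee$. Thus the localization of the Noetherian ring $k[N]/\langle F\rangle$ at each maximal ideal is $k$, and this ring is a finite product of copies of $k$, indexed by $Z$. The set $Z$ is $G$-stable because $F$ is invariant, and evaluation is equivariant.
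\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:3}

By Maschke's theorem in each degree, there is a graded $G$-stable subspace $B$ with
\begin{equation}\label{eq:B}
\CC[\Sigma]=B\oplus\sum_{j=1}^d\theta_j\,\CC[\Sigma].
\end{equation}
By Theorem~\ref{thm:SR}(1), $B\cong H^*(X_\Sigma;\CC)$ as a representation. We shall apply Lemma~\ref{lem:quotient} to $B$, taking for $k$ an algebraic closure of $K=\CC((t))$.

Let $R=\CC[\Sigma][[t]]$ be the space of formal power series with coefficients in $\CC[\Sigma]$. With $\phi$ as in Lemma~\ref{lem:phi}, give $R$ the product
\[
x^u*x^v=t^{\phi(u)+\phi(v)-\phi(u+v)}x^{u+v},
\]
extended bilinearly to $\CC[\Sigma]$ and then term by term to power series. Modulo $t$, this is the product of $\CC[\Sigma]$. In $R[t^{-1}]$, the elements
\[
e^u=t^{-\phi(u)}x^u
\]
are linearly independent over $K$ and satisfy $e^u*e^v=e^{u+v}$ and $ge^u=e^{gu}$. It follows that $(R,*)$ is a commutative associative $\CC[[t]]$-algebra with unit $x^0$, on which $G$ acts by automorphisms. It also follows that the $K$-span of $\CC[\Sigma]$ in $R[t^{-1}]$ is the group algebra $K[N]$.

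\begin{lemma}\label{lem:perturb}
There is a $G$-invariant element $F\in R\otimes N$, with all $F_j$ in $K[N]$, such that $F\equiv\theta\pmod t$ and such that $k[N]/\langle F\rangle$ is equivariantly isomorphic to the algebra $\Map(Z,k)$ for a finite $G$-set $Z$.
\end{lemma}

\begin{proof}
We have $\theta=\sum_\rho t^{\phi(v_\rho)}e^{v_\rho}\otimes v_\rho\in E_k$. Choose an integer $c>\max_{u\in\Gamma}\phi(u)$, so that $t^ce^u\in tR$ for all $u\in\Gamma$. The function $\eta\mapsto\Delta(\theta+t^c\eta)$ is a nonzero polynomial on $E_k=k\otimes_\CC E_\CC$. Since $\CC$ is infinite, it is nonzero at some $\eta\in E_\CC$. By Theorem~\ref{thm:generic}, $F=\theta+t^c\eta$ has the required properties.
\end{proof}

Fix such an $F$. The decomposition \eqref{eq:B} survives the change in both the product and the relations.

\begin{lemma}\label{lem:split}
We have $R=B[[t]]\oplus\sum_{j=1}^dF_j*R$.
\end{lemma}

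\begin{proof}
Let $b_1,\dots,b_r$ be a homogeneous basis of $B$. By Theorem~\ref{thm:SR}(2), we may define a linear map $\Phi\colon\CC[\Sigma]\to R$ by
\[
\Phi(b_i\theta_1^{\alpha_1}\cdots\theta_d^{\alpha_d})=b_i*F_1^{*\alpha_1}*\cdots*F_d^{*\alpha_d}.
\]
Extend it to a $\CC[[t]]$-linear map $R\to R$ by $\Phi(\sum_n a_nt^n)=\sum_n\Phi(a_n)t^n$. Modulo $t$, the product $*$ is the product of $\CC[\Sigma]$ and $F_j$ is $\theta_j$. Hence $(1-\Phi)R\subseteq tR$, and $\Phi$ is bijective, with inverse $\sum_{n\geq0}(1-\Phi)^n$.

For $a=\sum_n a_nt^n\in R$, write $\theta_ja=\sum_n(\theta_ja_n)t^n$, using the product of $\CC[\Sigma]$. Applying \eqref{eq:B} to each coefficient gives
\[
R=B[[t]]\oplus\sum_{j=1}^d\theta_jR.
\]
By construction, $\Phi$ is the identity on $B[[t]]$ and satisfies $\Phi(\theta_ja)=F_j*\Phi(a)$. It therefore carries this decomposition to the one asserted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
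Consider the $K$-algebra $A=R[t^{-1}]/\langle F\rangle$, on which $G$ acts. Since $B$ is finite-dimensional, inverting $t$ in Lemma~\ref{lem:split} shows that the equivariant composite
\[
B\otimes_\CC K\subseteq K[N]\subseteq R[t^{-1}]\longrightarrow A
\]
is bijective. In particular, the algebra homomorphism $K[N]\to A$ is surjective. It also kills $F_1,\dots,F_d$. Extending scalars to $k$ and using Lemma~\ref{lem:perturb}, we obtain an equivariant surjection of algebras
\[
\Map(Z,k)\cong k[N]/\langle F\rangle\longrightarrow A\otimes_Kk,
\]
whose target is isomorphic to $B\otimes_\CC k$ as a representation. By Lemma~\ref{lem:quotient}, there is a $G$-stable subset $S\subseteq Z$ with $H^*(X_\Sigma;\CC)\cong B\cong\Map(S,\CC)$.
\end{proof}

\begin{remark}
Although the proof does not require it, $S$ is easy to describe. If $\nu$ is the valuation on $k$ extending the $t$-adic valuation of $K$, then
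\[
S=\{p\in T^\vee:\ F(p)=0\text{ and }\nu(p(u))\geq-\phi(u)\text{ for all }u\in N\}.
\]
Indeed, $S$ consists of the points at which evaluation $K[N]\to k$ factors through $A$. By Lemma~\ref{lem:split}, $R/\langle F\rangle$ is finite over $\CC[[t]]$. So at such a point each value $x^u(p)=t^{\phi(u)}p(u)$ is integral over $\CC[[t]]$, which gives the inequalities. Conversely, let $p$ be a zero of $F$ satisfying them. Its coordinates lie in a finite, hence complete, extension of $K$. Evaluation at $p$ therefore converges on $R$ and factors through $A$.
\end{remark}

\begin{remark}
In the language of mirror symmetry, $\theta$ is the logarithmic gradient of the potential $\sum_\rho t^{\phi(v_\rho)}e^{v_\rho}$. As pointed out in~\cite{GQSX}, its critical points can be degenerate, even for Fano varieties~\cite{OT}. This causes no difficulty above because the perturbation is not confined to the monomials $e^{v_\rho}$. The space $E_k$ is large enough to realize, at each point, every first jet that the stabilizer allows.
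\end{remark}

\begin{remark}
Smoothness was used to index the monomials of $\CC[\Sigma]$ by all of $N$, and projectivity was used in Lemma~\ref{lem:phi}. We make no claim about Question~\ref{q:stanley} for singular or non-polytopal fans.
\end{remark}

\end{document}
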